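\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand\BC{\mathbb C}
\newcommand\BZ{\mathbb Z}
\newcommand\BQ{\mathbb Q}
\newcommand\BP{\mathbb P}
\newcommand\cA{\mathcal A}
\newcommand\De{\Delta}
\newcommand\la{\lambda}
\newcommand\al{\alpha}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Non-reduced degenerations without a base point]
{Non-reduced degenerations of plane curves without a base point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oka proved that a degeneration $C_s\to D_0+jL$ of irreducible curves of
degree $d$ gives a surjection of fundamental groups if it has a base point
of multiplicity $j$. We show that the surjectivity on complex Alexander
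modules needs no base point when $d\ge 6j$. For $d\ge3$ this range is exact,
while the surjectivity of the groups can fail for every $j\ge1$. We prove a
sharp theorem for arbitrary polynomial pencils which contains Oka's theorem,
and a divisibility theorem for arbitrary non-reduced limits.
\end{abstract}
\maketitle

\section{Introduction}

Fix a line $L\subset\BP^2$ and write $\BC^2=\BP^2-L$. Consider an analytic
family of irreducible curves $C_s$ of degree $d$ which tends to $D_0+jL$ as
$s\to0$. Here $0\le j<d$, and $D_0$ is reduced and does not contain $L$.
For small $s\ne0$ there is a natural homomorphism
\[
 \phi:\ \pi_1(\BC^2-D_0)\to\pi_1(\BC^2-C_s),
\]
and two questions arise.

(a) Is $\phi$ surjective?

(b) Does the Alexander polynomial $\De_{C_s}(t;L)$ divide $\De_{D_0}(t;L)$?

\noindent
For reduced degenerations, positive answers go back to Zariski \cite{Za1}.
Oka \cite[Theorem 14]{Oka} proved (a), and hence (b), for irreducible $D_0$
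under the hypothesis

$(\sharp)$ the curves $C_s$ have multiplicity $j$ at a point $Q\in L-D_0$.

\noindent
He deduced that the radical of the generic Alexander polynomial
$\De_{C_s}(t)$ divides $\De_{D_0\cup L^j}(t)$, the Alexander polynomial of
$D_0\cup L$ with weight $j$ on $L$. Kawashima and Yoshizaki \cite{KY} applied
Oka's theorem to quartics by constructing families which satisfy $(\sharp)$.
We know of no earlier result which dispenses with this hypothesis.

In this paper we determine how far $(\sharp)$ is needed. Take any point
$Q\in L-D_0$ and let $\mu\ge0$ be the multiplicity of $C_s$ at $Q$. We show
that $\phi$ is surjective on complex Alexander modules, so that (b) holds,
whenever
\[
 d\ \ge\ 6j-5\mu
\]
(Corollary \ref{line}, \S4). In Oka's case $\mu=j$ the inequality is
automatic. For $d\ge6j$ no base point is required. This is exact: for given
$d\ge3$ and $1\le j<d$, {\em (b) holds for all families if and only if
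$d\ge6j$, whereas (a) always fails for some family}
(Theorem \ref{sharp}, \S5).

The main result (Theorem \ref{main}, \S4) replaces the lines through $Q$ by
the fibers of any polynomial. Suppose that a general fiber meets $D_0$ in
$m\ge1$ points and $C_s$ in $e$ points of $\BC^2$. Then
\begin{align*}
 m=e\ &\Longrightarrow\ \phi\text{ is surjective},\\
 6m\ge5e\ &\Longrightarrow\ \phi\text{ is surjective on complex Alexander modules}.
\end{align*}
The first implication contains Oka's theorem. Each conclusion fails for every
pair $(m,e)$ outside its range.

Finally, let the limit $C_0$ be any non-reduced curve whose support has degree
greater than $5d/6$. Then $\De_{C_s}(t)$ itself, and not only its radical,
divides the weighted Alexander polynomial of $C_0$
(Theorem \ref{generic}, \S4). The constant $5/6$ is again optimal.

The remaining sections are as follows.
\newline \S2 Fundamental groups and polynomial pencils
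\newline \S3 Alexander modules and cyclic coverings
\newline \S4 Surjectivity theorems
\newline \S5 Examples showing that the bounds are exact

\section{Fundamental groups and polynomial pencils}

\subsection{The homomorphism $\phi$}
For $f\in\BC[x,y]$ put $U(f)=\{f\ne0\}\subset\BC^2$. Throughout, $f_s$ is a
family of non-constant polynomials of bounded degree, with coefficients
holomorphic near $s=0$. A degeneration $C_s\to D_0+jL$ with $L=\{Z=0\}$ gives
such a family on putting $Z=1$, and $f_0$ is then a reduced equation of $D_0$.

The function $|x|^2+|y|^2+|f_0|^{-2}$ is proper and semialgebraic on $U(f_0)$,
so it has finitely many critical values. Its compact sublevel sets $K_\rho$
exhaust $U(f_0)$ and are deformation retracts of it for large $\rho$. For
small $s$ we have $|f_s-f_0|<|f_0|$ on $K_\rho$, and the inclusion defines
\[
 \phi:\ \pi_1(U(f_0))=\pi_1(K_\rho)\to\pi_1(U(f_s)).
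\]
Enlarging $\rho$ does not change $\phi$ for sufficiently small $s$. Under
$(\sharp)$ this is the homomorphism of \cite{Oka}.

\subsection{Polynomial pencils}
Let $P\in\BC[x,y]$ be non-constant. Denote by $\nu_P(f)$ the number of
distinct points of $\{f=0\}\cap\{P=c\}$ for general $c$. We say that the
family has {\em type $(m,e)$ with respect to $P$} if
\[
 \nu_P(f_0)=m\ge1,\qquad \nu_P(f_s)=e\quad\text{for small }s\ne0 .
\]
Then $m\le e$ by Rouch\'e's theorem. By Stein factorization $P=\psi(P_0)$,
where $\psi$ is a polynomial in one variable and $P_0$ is a polynomial with
irreducible general fiber. Since $\nu_P=\deg\psi\cdot\nu_{P_0}$, and only the
ratio $m/e$ will matter, {\em we assume that the general fiber of $P$ is
irreducible.}

The next lemma is a variant of Nori's lemma \cite[Lemma 1.5]{Nori}.

\begin{Lemma}\label{pencil}
Suppose that no component of $\{f=0\}$ lies in a fiber of $P$. Then
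$\pi_1(\Gamma\cap U(f))\to\pi_1(U(f))$ is surjective for all but finitely many
fibers $\Gamma$ of $P$.
\end{Lemma}

\begin{proof}
The map $P:U(f)\to\BC$ is a locally trivial fibration with connected fiber
over the complement of a finite set $\Xi$. Hence the image of the group of the
fiber is normal in $\pi_1(U(f))$, and the quotient is a quotient of
$\pi_1(\BC-\Xi)$. Let $\gamma_c$ be a lasso for $c\in\Xi$. Every component of
$P^{-1}(c)$ meets $U(f)$, and a component of multiplicity $k$ gives the
relation $\gamma_c^k=1$. These multiplicities have greatest common divisor
$1$, since otherwise $P-c$ would be a proper power and the general fiber would
be reducible. Thus the quotient is trivial.
\end{proof}

\section{Alexander modules and cyclic coverings}

\subsection{Definitions}
Let $f$ be a polynomial with at least one simple factor. The infinite cyclic
covering $\widetilde U(f)=\{(x,y,z)\,|\,\exp z=f(x,y)\}$ is connected. The
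{\em Alexander module} is the $\BC[t,t^{-1}]$-module
$\cA(f)=H_1(\widetilde U(f),\BC)$. Its order is the Alexander polynomial
$\De_f(t)$, which is $0$ if $\cA(f)$ is not torsion. If $f$ is a reduced
equation of $C$, then $\De_f(t)=\De_C(t;L)$.

For $n\ge2$ put
\[
 Y_n(f)=\{(x,y,w)\,|\,w^n=f(x,y)\ne0\},\qquad
 \sigma(x,y,w)=(x,y,\zeta w),
\]
where $\zeta=\exp(2\pi\sqrt{-1}/n)$. Homology and cohomology have complex
coefficients unless indicated, and a subscript $\la$ denotes an eigenspace of
$\sigma$. The Wang sequence gives a natural isomorphism
\begin{equation}\label{wang}
 \cA(f)/(t-\la)\cA(f)\cong H_1(Y_n(f))_\la\qquad(\la^n=1,\ \la\ne1).
\end{equation}

In a family, the principal branch of $\log(f_s/f_0)$ identifies the coverings
for $f_0$ and $f_s$ over $K_\rho$. For $Y_n$ the identification is
\begin{equation}\label{ident}
 (x,y,w)\mapsto\bigl(x,y,w\,(f_s/f_0)^{1/n}\bigr).
\end{equation}
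Thus $\phi$ induces maps $\phi_*:\cA(f_0)\to\cA(f_s)$ and
$\phi^*:H^1(Y_n(f_s))\to H^1(Y_n(f_0))$. They are equivariant and defined over
$\BQ$.

The following is well known; the assertion on prime powers is due to Zariski
\cite{Za2}.

\begin{Lemma}\label{roots}
If $f$ is irreducible, then $\cA(f)$ is torsion. Every root of $\De_f$ is a
root of unity whose order is neither $1$ nor a prime power. In particular the
order is at least $6$.
\end{Lemma}

\begin{proof}
As $H_1(U(f),\BZ)=\BZ$, multiplication by $t-1$ is surjective on the finitely
generated $\BZ[t,t^{-1}]$-module $H_1(\widetilde U(f),\BZ)$. Hence this module
is annihilated by some $q\in\BZ[t]$ with $q(1)=1$. The cyclotomic polynomial
of a power of a prime $\ell$ takes the value $\ell$ at $1$, so it does not
divide $q$.

On a smooth quasi-projective variety, the rank one local systems with
$H^1\ne0$ form a finite union of torsion translates of subtori \cite{BW}. For
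$U(f)$ this locus is a finite subset of $\BC^*$, so it consists of roots of
unity.
\end{proof}

\subsection{Compactification}
Let $f$ be a reduced equation of $C$, and let $S\to\BP^2$ be the minimal
sequence of blow-ups for which $S-U(f)$ has simple normal crossings. Let $X'$
be the normalization of $S$ in the function field of $Y=Y_n(f)$, and let
$X=X_n(f)$ be the minimal resolution of $X'$. The action of $\sigma$ extends
to $X$.

Comparisons of the following kind are found in \cite{Li,KK}. We give a proof
because $L$ may be in special position.

\begin{Lemma}\label{weight}
Suppose that $C$ is irreducible, or that $C$ is transverse to $L$. Then
$H^1(X)_\la=H^1(Y)_\la$ for every primitive $n$-th root of unity $\la$.
\end{Lemma}

\begin{proof}
We use the exact sequence
\begin{equation}\label{gysin}
 0\to H^1(X)\to H^1(Y)\to\bigoplus_{E}\BC\,E\to H^2(X),
\end{equation}
where $E$ runs over the components of $X-Y$. If the assertion fails, there is
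a homologically trivial $\BC$-divisor $H\ne0$, supported on $X-Y$, with
$\sigma^*H=\la H$. Its image $H'$ in $X'$ is non-zero, because the exceptional
curves of $X\to X'$ have a negative definite intersection matrix. As $\la$ is
primitive, each component of $H'$ has trivial stabilizer in
$\langle\sigma\rangle$.

Let $T$ be a connected component of the image in $S$ of the support of $H'$.
There are $n$ distinct curves of $X'$ over each component $E$ of $T$. Near a
point of $E$ write $E=\{u=0\}$ and $f=u^av^b\cdot(\text{unit})$. Since the
covering splits over $E$, we have $n\,|\,a$, and $(f/u^a)|_E$ is an $n$-th
power. Hence $n\,|\,b$ also. So $X'\to S$ is \'etale over a neighborhood of
$T$, where $X=X'$, and $T$ is disjoint from the strict transform of $C$.

Therefore $T$ consists of exceptional curves and possibly the strict transform
of $L$. It is a tree of smooth rational curves, so the covering is trivial
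near $T$. The part of $H$ on one copy of $T$ is non-zero and orthogonal to
every component of that copy. Thus the intersection matrix of $T$ is singular,
and there is an integral divisor $N\ne0$ supported on $T$ with $N^2=0$.

If $C$ is transverse to $L$, the strict transforms of $C$ and $L$ meet. Then
$T$ consists of exceptional curves and is negative definite, a contradiction.

If $C$ is irreducible, take a prime $\ell\,|\,n$ and two different lifts
$N_0,N_1$ of $N$ to $X_\ell(f)$. The divisor $N_0-N_1$ has square zero and is
orthogonal to the pull-back of an ample class of $S$. By the Hodge index
theorem its class in $H^2(X_\ell(f))$ vanishes. The divisor is not
$\sigma$-invariant, so by \eqref{gysin} $\sigma$ acts non-trivially on
$H^1(Y_\ell(f))$. By \eqref{wang}, $\De_f$ has a root of order $\ell$,
contrary to Lemma \ref{roots}.
\end{proof}

\subsection{Holomorphic forms}
For $0<k<n$ prime to $n$, let $\Omega_k(f)$ be the space of holomorphic
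$1$-forms $\omega$ on $X_n(f)$ with $\sigma^*\omega=\zeta^{-k}\omega$. Under
the hypothesis of Lemma \ref{weight}, the Hodge decomposition gives
\begin{equation}\label{hodge}
 H^1(Y_n(f))_{\zeta^{-k}}=\Omega_k(f)\oplus\overline{\Omega_{n-k}(f)}.
\end{equation}
For an irreducible curve one of the summands vanishes. The proof combines the
classical wedge product argument for cyclic multiple planes (see \cite{CC})
with the use of orbifold groups of pencils, as in \cite{CL}.

\begin{Lemma}\label{pure}
If $f$ is irreducible and $n\ge3$, then $\Omega_k(f)=0$ or
$\Omega_{n-k}(f)=0$.
\end{Lemma}

\begin{proof}
Suppose that $\omega\in\Omega_k(f)$ and $\omega'\in\Omega_{n-k}(f)$ are
non-zero. Their eigenvalues differ, so they are linearly independent. The
invariant form $\omega\wedge\omega'$ descends to a square integrable rational
$2$-form on $\BP^2$. This form has no poles and therefore vanishes. By the
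Castelnuovo--de Franchis theorem \cite[Chapter X]{Be}, both $\omega$ and
$\omega'$ are pulled back by a morphism $X\to\Sigma$ with connected fibers
onto a smooth curve.

The field $\BC(\Sigma)=\{h\in\BC(X)\,|\,dh\wedge\omega=0\}$ is
$\sigma$-stable. As the eigenvalue of $\omega$ is primitive, $\sigma$ has
order $n$ on $\Sigma$. The curve $\Sigma/\sigma$ is dominated by $\BP^2$, so
its function field is $\BC(z)$ with $z=g_1/g_2$ for coprime
$g_1,g_2\in\BC[x,y]$. This field is algebraically closed in $\BC(x,y)$, so the
general fiber of $z$ is irreducible.

We choose $z$ so that the branch points $c_1,\dots,c_r$ of $\Sigma\to\BP^1$
are finite. The space $H^1(\Sigma)_{\zeta^{-k}}$ is the cohomology of a rank
one local system on $\BP^1-\{c_1,\dots,c_r\}$ with non-trivial monodromy at
each puncture. Its dimension is therefore $r-2$. It contains $\omega$ and
$\overline{\omega'}$, so $r\ge4$.

By Kummer theory there is $w_1\in\BC(\Sigma)$ with $\sigma^*w_1=\zeta w_1$ and
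$w_1^n=\prod(z-c_i)^{n_i}$, where $0<n_i<n$ and $n\,|\sum n_i$. Since $w_1/w$
is invariant,
\[
 \prod_{i=1}^r(g_1-c_ig_2)^{n_i}=f\,h^n\qquad\text{for some }h\in\BC(x,y).
\]
The polynomials $g_1-c_ig_2$ are pairwise coprime. We may thus assume that $f$
divides none of those with $i\le3$. For these $i$, every factor of
$g_1-c_ig_2$ has multiplicity divisible by $k_i=n/\gcd(n,n_i)\ge2$.

Put $V=U\bigl(\prod_{i\le3}(g_1-c_ig_2)\bigr)$. The map
$z:V\to\BP^1-\{c_1,c_2,c_3\}$ is dominant with connected general fiber. Hence
it maps $\pi_1(V)$ onto the triangle group
\[
 \langle\gamma_1,\gamma_2,\gamma_3\,|\,
 \gamma_1^{k_1},\ \gamma_2^{k_2},\ \gamma_3^{k_3},\ \gamma_1\gamma_2\gamma_3\rangle ,
\]
which is non-trivial. But $\pi_1(V)$ is generated by lassos for the components
of $\BC^2-V$, and each of them maps to a conjugate of a power of some
$\gamma_i^{k_i}$. This is a contradiction.
\end{proof}

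\section{Surjectivity theorems}

\subsection{Limits of holomorphic forms}
The key point is that a holomorphic form cannot become exact in the limit when
$m/e$ is large. The final count below is modeled on the polynomial
inequalities of Davenport and Stothers \cite{Da,St}.

\begin{Proposition}\label{limit}
Let $s_i\to0$ and put $F_i=f_{s_i}$. Suppose that each $F_i$ is reduced, that
no component of $\{F_i=0\}$ lies in a fiber of $P$, and that $\nu_P(F_i)=e$
and $\nu_P(f_0)=m$. Let $0<k<n$ be coprime and put $\al=k/n$. Assume that
$m>\al e$, or that $m=\al e$ and $f_0$ is reduced. Then
\[
 \phi^*:\ \Omega_k(F_i)\to H^1(Y_n(f_0))
\]
is injective for all large $i$.
\end{Proposition}

\begin{proof}
Otherwise we may assume that the kernel contains a form $\omega_i\ne0$ for
every $i$. Avoiding countably many fibers of $P$, choose a smooth irreducible
fiber $\Gamma$ which satisfies Lemma \ref{pencil} for every $F_i$, and which
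meets the reduced curves $\{F_i=0\}$ and $\{f_0=0\}$ transversely in $e$ and
$m$ points. Let $\bar\Gamma$ be its smooth completion and put
$\Gamma_\infty=\bar\Gamma-\Gamma$. Let $\Gamma_i$ and $\Gamma_0$ be the inverse
images of $\Gamma$ in $Y_n(F_i)$ and $Y_n(f_0)$.

\smallskip
{\em Step 1: a non-zero limit.}
By Lemma \ref{pencil}, $\Gamma_i$ is connected and its fundamental group maps
onto that of $Y_n(F_i)$. The class of $\omega_i$ in $H^1(Y_n(F_i))$ is
non-zero by \eqref{gysin}. Hence
\[
 \omega_i|_{\Gamma_i}=\eta_i/w^k
\]
for a non-zero rational $1$-form $\eta_i$ on $\bar\Gamma$. This restriction is
holomorphic on the smooth completion of $\Gamma_i$. At a point over
$p\in\bar\Gamma$ with ramification index $r$, its order is
$r(\ord_p\eta_i+1-\al\ord_pF_i)-1$. Therefore
\[
 \ord_p\eta_i+1>\al\ord_pF_i\qquad(p\in\bar\Gamma).
\]

The $F_i$ lie in a finite-dimensional space. Passing to a subsequence, we may
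assume that $b_p=-\ord_pF_i$ is independent of $i$ for each
$p\in\Gamma_\infty$. Then
\[
 \sum_{p\in\Gamma_\infty}b_p=e,\qquad
 \ord_pf_0\ge-b_p\quad(p\in\Gamma_\infty).
\]
All $\eta_i$ belong to the finite-dimensional space of forms $\eta$ which are
regular on $\Gamma$ and satisfy
\begin{equation}\label{pole}
 \ord_p\eta+1>-\al b_p\qquad(p\in\Gamma_\infty).
\end{equation}
After rescaling and passing to a subsequence, $\eta_i$ converges to a non-zero
element $\eta_0$ of this space.

\smallskip
{\em Step 2: the limit is exact.}
Any loop $\gamma$ in $\Gamma_0$ lies over some $K_\rho$. By \eqref{ident} and
the choice of $\omega_i$,
\[
 \int_\gamma (F_i/f_0)^{-\al}\,\eta_i/w^k=0
\]
for large $i$. In the limit, all periods of $\eta_0/w^k$ on $\Gamma_0$ vanish.
So this form has a holomorphic primitive on $\Gamma_0$, which is meromorphic
at the punctures. Projecting the primitive to the $\zeta^{-k}$-eigenspace, we
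get $\eta_0/w^k=d(h/w^k)$. Here $h\ne0$ is a rational function on
$\bar\Gamma$, regular on $\Gamma\cap U(f_0)$.

\smallskip
{\em Step 3: counting zeros and poles.}
We have $\eta_0/h=dh/h-\al\,df_0/f_0$. At each $p\in\bar\Gamma$ the right side
has either residue zero or a simple pole. Accordingly,
\[
 \text{(i)}\ \ \ord_ph=\al\ord_pf_0
 \qquad\text{or}\qquad
 \text{(ii)}\ \ \ord_ph=\ord_p\eta_0+1 .
\]
At each of the $m$ zeros of $f_0$ on $\Gamma$, both alternatives give
$\ord_ph>0$. At $p\in\Gamma_\infty$ both give $\ord_ph\ge-\al b_p$. Hence
\[
 0=\sum_{p\in\bar\Gamma}\ord_ph\ \ge\ m-\al e .
\]
This is a contradiction if $m>\al e$.

If $m=\al e$, then $\ord_ph=-\al b_p$ for all $p\in\Gamma_\infty$. As
\eqref{pole} is strict, (i) holds at these points and $\ord_pf_0=-b_p$. Thus
$f_0$ has $e$ zeros on $\Gamma$, counted with multiplicity. They are simple
when $f_0$ is reduced. Then $m=e$, contrary to $\al<1$.
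\end{proof}

\subsection{The main theorem}

\begin{Theorem}[Surjectivity]\label{main}
Suppose that $f_s$ is irreducible for $s\ne0$, that $f_0$ is reduced, and that
the family has type $(m,e)$ with respect to some polynomial $P$. The following
hold for all sufficiently small $s\ne0$.

{\rm(1)} If $m=e$, then $\phi:\pi_1(U(f_0))\to\pi_1(U(f_s))$ is surjective.

{\rm(2)} If $6m\ge5e$, then $\phi_*:\cA(f_0)\to\cA(f_s)$ is surjective. In
particular $\De_{f_s}(t)$ divides $\De_{f_0}(t)$.
\end{Theorem}

\begin{proof}
Suppose that the assertion fails for $F_i=f_{s_i}$, where $s_i\to0$. As $F_i$
is irreducible and $e\ge1$, the curve $\{F_i=0\}$ does not lie in a fiber of
$P$.

(1) Choose $\Gamma$ as in the proof of Proposition \ref{limit}. Remove from
$\bar\Gamma$ small disjoint open disks around the $m$ zeros of $f_0$ on
$\Gamma$ and around the points of $\Gamma_\infty$. The remaining compact
surface $\Gamma'$ lies in some $K_\rho$. For large $i$, the function $F_i$ has
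one zero in each of the first $m$ disks. It has no other zero on $\Gamma$,
because $e=m$. Thus $\Gamma'$ is a deformation retract of
$\Gamma\cap U(F_i)$. By Lemma \ref{pencil}, $\pi_1(\Gamma')$ maps onto
$\pi_1(U(F_i))$. Hence $\phi$ is surjective, a contradiction.

(2) The cokernel of $\phi_*$ is a non-zero torsion module. So $\phi_*$ is not
surjective modulo $t-\la_i$ for some root $\la_i$ of $\De_{F_i}$. Complements
of curves of bounded degree have finitely many topological types. By Lemma
\ref{roots} we may therefore assume that all $\la_i$ have the same order
$n\ge6$. By \eqref{wang} and duality, the kernel of
\[
 \phi^*:\ H^1(Y_n(F_i))\to H^1(Y_n(f_0))
\]
contains an eigenvector whose eigenvalue is a primitive $n$-th root of unity.
The kernel is defined over $\BQ$, so it contains an eigenvector for
{\em every} primitive $n$-th root of unity.

Put
\begin{equation}\label{choice}
 k=\begin{cases}(n+1)/2,& n\text{ odd},\\
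 n/2+1,& n\equiv0\bmod4,\\
 n/2+2,& n\equiv2\bmod4.\end{cases}
\end{equation}
Then $k$ is prime to $n$, and both $k/n$ and $(n-k)/n$ are at most $5/6$.
After passing to a subsequence and possibly replacing $k$ by $n-k$, Lemma
\ref{pure} gives $\Omega_{n-k}(F_i)=0$ for all $i$. By \eqref{hodge}, the
kernel then contains a non-zero element of $\Omega_k(F_i)$. Since
$m\ge5e/6\ge ke/n$, this contradicts Proposition \ref{limit}.
\end{proof}

\subsection{Line degenerations}
We return to the situation of \S1.

\begin{Corollary}\label{line}
Let irreducible curves $C_s$ of degree $d$ tend to $D_0+jL$, where $D_0$ is
reduced and does not contain $L$. Let $\mu\ge0$ be the multiplicity of $C_s$,
for small $s\ne0$, at a point $Q\in L-D_0$. If $\mu=j$, then $\phi$ is
surjective. If $d\ge6j-5\mu$, then $\phi_*$ is surjective and
\[
 \De_{C_s}(t;L)\ |\ \De_{D_0}(t;L).
\]
In particular the last two conclusions hold for every family with $d\ge6j$.
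\end{Corollary}

\begin{proof}
Take a linear $P$ whose fibers pass through $Q$. The type is $(d-j,d-\mu)$,
and Theorem \ref{main} applies.
\end{proof}

\begin{Remark}
Theorem \ref{main}(1) also applies to families without a base point. Give $x$
and $y$ coprime positive weights $a$ and $b$, and take $P=y^a-cx^b$ with
general $c$. Then $m$ and $e$ are the weighted degrees of $f_0$ and $f_s$.
Thus $\phi$ is surjective as soon as one weighted degree does not drop.
\end{Remark}

\subsection{Arbitrary non-reduced limits}
Let $C_0=\sum j_\nu D_\nu$ with distinct irreducible curves $D_\nu$. We write
$\De_{C_0}(t)=\De_{f_0}(t)$, where $f_0$ is the affine equation of $C_0$,
multiplicities included, for a line at infinity transverse to
$\bigcup D_\nu$. In the terminology of \cite{Oka}, this is the
$\theta$-Alexander polynomial with weights $j_\nu$. For a reduced curve it is
the generic Alexander polynomial.

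\begin{Theorem}\label{generic}
Let reduced curves $C_s$ of degree $d$ tend to $C_0=\sum j_\nu D_\nu$, and
assume that $\sum\deg D_\nu>5d/6$. The following hold for small $s\ne0$.

{\rm(1)} If $C_s$ is irreducible, then $\De_{C_s}(t)\,|\,\De_{C_0}(t)$.

{\rm(2)} If $C_s$ has $r$ components, then
$\De_{C_s}(t)\,|\,(t-1)^{r-1}\De_{C_0}(t)^2$.

\noindent
In particular, in the situation of \S1 with $j\ge1$, we have
$\De_{C_s}(t)\,|\,\De_{D_0\cup L^j}(t)$ whenever $d>6(j-1)$.
\end{Theorem}

\begin{proof}
The hypothesis forces some $j_\nu$ to be $1$, so \S3.1 applies to $f_0$.
Suppose that an assertion fails along a sequence $s_i\to0$. Choose the line at
infinity transverse to $\bigcup D_\nu$ and to all $C_{s_i}$. Choose a linear
$P$ whose base point lies on none of these curves. Then $e=d$ and
$m=\sum\deg D_\nu>5e/6$.

(1) The proof of Theorem \ref{main}(2) applies without change, since
Proposition \ref{limit} does not require $f_0$ to be reduced when the
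inequality is strict.

(2) A lasso for a transverse line at infinity is central in the affine
fundamental group (see \cite[Lemma 1]{Oka}). Hence $t^d$ acts trivially on
$\cA(F_i)$, and this module is semisimple. The root $1$ has multiplicity
$\dim H_1(U(F_i))-1=r-1$.

Let $\la$ have order $n\ge2$ with $n\,|\,d$. Take $k=1$ if $n\le5$, and define
$k$ by \eqref{choice} otherwise. Conjugate roots of unity have eigenspaces of
the same dimension. So by \eqref{wang} and \eqref{hodge}, the multiplicity of
$\la$ in $\De_{C_{s_i}}$ is $\dim\Omega_k(F_i)+\dim\Omega_{n-k}(F_i)$. For
large $i$, Proposition \ref{limit} bounds each summand by
$\dim\cA(f_0)/(t-\la)\cA(f_0)$. This is at most the multiplicity of $\la$ in
$\De_{C_0}$. Thus (2) holds for large $i$, a contradiction.
\end{proof}

Irreducibility is needed in (1). If two of $d$ concurrent lines come together,
then $\De_{C_s}=(t-1)(t^d-1)^{d-2}$ and $\De_{C_0}=(t-1)(t^d-1)^{d-3}$.

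\section{Examples showing that the bounds are exact}

\begin{Theorem}\label{sharp}
Let $1\le m<e$. There is a family of irreducible polynomials $f_s$, of type
$(m,e)$ with respect to $P=y$, which has the following properties.

{\rm(1)} $\deg f_0=m$ and $\pi_1(U(f_0))\cong\BZ$. If $e\ge3$, then
$\deg f_s=e$ for $s\ne0$.

{\rm(2)} For $s\ne0$, the group $\pi_1(U(f_s))$ maps onto the symmetric group
$S_3$.

{\rm(3)} If $6m<5e$, then $t^2-t+1$ divides $\De_{f_s}(t)$ for $s\ne0$.
\end{Theorem}

Here $\De_{f_0}=1$, so both parts of Theorem \ref{main} fail for every pair
$(m,e)$ outside their ranges. Taking $(m,e)=(d-j,d)$ gives the statements
about (a) and (b) made in \S1. As $S_3$ is metabelian, (2) also shows that
Theorem \ref{main}(2) is false with integer coefficients whenever $m<e$. We do
not assert that Corollary \ref{line} is exact for every triple $(d,j,\mu)$
with $\mu>0$.

For $(m,e)=(1,2)$ take $f_s=s^{-1}\bigl((1+sx)^2-(1+sy)^3\bigr)$, a cuspidal
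cubic whose affine group is the braid group $B_3$. From now on $e=d\ge3$. We
construct a curve of degree $d$ with a line of contact order $m$ at a smooth
point, and then magnify a neighborhood of this point.

\subsection{Graphs and polynomial identities}
We use the correspondence between graphs on the sphere and Belyi functions.
It is the usual way to construct extremal pairs for Davenport's inequality;
see \cite{St} and \cite[Chapter 2]{LZ}.

\begin{Lemma}\label{AB}
Let $d\ge3$ and $1\le m<d$. There are $A,B,a,R\in\BC[x]$ with
\[
 B^3-A^2=a^2R,\qquad \deg R=d,\qquad \ord_0R=m,
\]
such that $A$ and $B$ are coprime, $B$ is non-constant and square-free,
$\deg A\le d-1$ and $2\deg a+2\le d$. If $6m<5d$, we can take $a=1$.
\end{Lemma}

\begin{proof}
A connected graph on the sphere determines a rational function $\beta$,
branched only over $0,1,\infty$. Its zeros are the vertices, with order equal
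to the valency. The zeros of $\beta-1$ are the midpoints of the edges, and
they are double. Each face contains one pole, whose order is the {\em degree}
of the face, that is, the number of its corners at vertices. We also allow a
half-edge. Its free end is not a vertex, and is a simple zero of $\beta-1$.

A {\em lollipop} is a loop with one edge attached. A {\em dumbbell} is a pair
of loops joined by a bar. Consider the following graphs, each with a marked
point. All unmarked vertices are trivalent. The table lists the degrees of the
unmarked faces and the number of full edges.

\begin{center}\small
\begin{tabular}{c|p{3.6cm}|p{4.2cm}|c|c}
 & graph & marked point & faces & edges\\ \hline
$G_3$ & loop with a half-edge & the free end & $2,1$ & $1$\\
$G_4$ & lollipop & the univalent vertex & $3,1$ & $2$\\
$G_5$ & dumbbell & the pole inside one loop & $4,1$ & $3$\\
$G_6$ & dumbbell & one vertex & $4,1,1$ & $3$\\
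$G_7$ & circle with a lollipop attached on each side
      & the pole in one of the two faces of degree $5$ & $5,1,1$ & $6$\\
$G_8$ & dumbbell & a new vertex on the bar & $6,1,1$ & $4$\\
$G_6'$ & dumbbell & a new vertex on a loop & $5,1,2$ & $4$
\end{tabular}
\end{center}

Call the face listed first the {\em main face}, and denote its degree by $M$.
Each graph has an edge or half-edge with the main face on both sides. On such
an edge we can perform two operations. Each preserves this property and adds
three edges.

(I) Attach a lollipop at a new vertex. This increases $M$ by $5$ and creates a
face of degree $1$.

(II) Cut the edge and insert a bigon. This increases $M$ by $4$ and creates a
face of degree $2$.

Suppose that $6m<5d$. Repeating (I) on one of $G_3,\dots,G_8$, we obtain a
graph whose unmarked faces have total degree $d$, and for which $M$ is the
largest integer less than $5d/6$. In this case put $b=0$.

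Otherwise, repeat (II) on one of $G_3,G_4,G_5,G_6'$. We obtain a graph whose
unmarked faces are the main face with $M=d-1$, one face of degree $1$, and $b$
further faces of degree $2$, where $2b+2\le d$.

In both cases $m\le M$ and there are at most $d-1$ edges.

If $m<M$, we modify $\beta$ as follows. Let $(\tau_0,\tau_1,\tau_\infty)$ be
its monodromy. Choose a transposition $\tau$ such that in $\tau_\infty\tau$
the cycle of the main face splits into cycles of lengths $m$ and $M-m$. The
tuple $(\tau_0,\tau_1,\tau_\infty\tau,\tau)$ is transitive, has product $1$,
and has the same total ramification as before. By Riemann's existence theorem
it defines a rational function with one more branch point. The only change
over $0,1,\infty$ is that the main pole splits into poles of orders $m$ and
$M-m$.

Choose the coordinate $x$ so that the marked point is $\infty$ and the
distinguished pole of order $m$ is $0$. The finite zeros of $\beta$ are triple
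and those of $\beta-1$ are double. Hence, in lowest terms,
\[
 \beta=B^3/W,\qquad \beta-1=A^2/W,
\]
where $B$ is non-constant and square-free, and $\deg A$ is the number of
edges. Let $a$ be the monic polynomial of degree $b$ vanishing at the $b$
further double poles. Then $R=W/a^2$ has the required properties.
\end{proof}

\subsection{Proof of Theorem \ref{sharp}}
Take $A,B,a,R$ from Lemma \ref{AB}, with $a=1$ if $6m<5d$. Both $A$ and $B$
are prime to $aR$. Put
\[
 g(x,y)=a^2y^2+2Ay-R,\qquad\text{so that}\qquad a^2g=(A+a^2y)^2-B^3 .
\]
The total degree of $g$ and its degree in $x$ are both $d$. As a polynomial in
$y$, it is primitive and its discriminant $4B^3$ is not a square. Hence $g$ is
irreducible. Define
\[
 f_s(x,y)=s^{-m}g(sx,s^my).
\]
This is holomorphic at $s=0$, and $f_0=2A(0)y-cx^m$ with $A(0)\ne0$ and
$c\ne0$. So the family has type $(m,d)$, and $U(f_0)\cong\BC\times\BC^*$. This
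proves (1). For $s\ne0$, the polynomial $f_s$ differs from $g$ by a linear
change of coordinates and a constant factor. It suffices to prove (2) and (3)
for $g$.

The cubic
\[
 v^3-3Bv+2(A+a^2y)
\]
is monic in $v$ and linear in $y$ with coefficient $2a^2$, so it is
irreducible over $\BC(x,y)$. Its discriminant $-108a^2g$ is not a square. Thus
its monodromy is a surjection $\pi_1(U(ag))\to S_3$. At a general point of a
component of $\{a=0\}$ we have $B\ne0$, so the cubic has a simple root. The
local monodromy there is trivial or a transposition. It is an even
permutation, because the discriminant vanishes to even order. Hence it is
trivial, and the surjection factors through $\pi_1(U(g))$. This proves (2).

If $a=1$, then $(\xi_1,\xi_2)=\bigl((A+y)/w^3,\,B/w^2\bigr)$ is a non-constant
map from $Y_6(g)$ to the elliptic curve $\xi_1^2-\xi_2^3=1$. The pull-back of
$d\xi_2/\xi_1$ is a non-zero holomorphic form on $X_6(g)$, and its eigenvalue
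is a primitive sixth root of unity. By \eqref{wang} and complex conjugation,
$t^2-t+1$ divides $\De_g(t)$. This proves (3). \qed

\subsection{The constant in Theorem \ref{generic}}
Let $j\ge2$, and take the above family with $d=6(j-1)$ and $m=d-j=5d/6-1$. Its
projective closure tends to $D_0+jL$, whose support has degree exactly $5d/6$.

Since $6\,|\,d$, a change of the line at infinity multiplies the affine
equation of $C_s$ by the sixth power of a rational function. This does not
change the equivariant birational class of $X_6$. Therefore $t^2-t+1$ divides
the generic Alexander polynomial $\De_{C_s}(t)$.

On the other hand, $\pi_1(\BP^2-D_0\cup L)\cong\BZ$. The generic affine group
of $D_0\cup L$ is a central extension of this cyclic group, so it is $\BZ^2$.
Thus $\De_{D_0\cup L^j}(t)=t-1$. Hence the condition $d>6(j-1)$ in Theorem
\ref{generic} cannot be relaxed to $d\ge6(j-1)$ for any $j\ge2$, even for the
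radical of $\De_{C_s}(t)$.

\end{document}
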